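\documentclass[10pt]{article}
\usepackage[left=2cm,right=2cm,top=2.54cm,bottom=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{as}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\coloneqq}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cPp}{\mathcal{P}_+(V)}
\allowdisplaybreaks

\title{Optimal cooling schedules for swarm dynamics on finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the swarm dynamics of Le and Miclo for minimising a function $U$ on a finite set endowed with an irreducible and reversible Markov generator. For every such generator and a large class of entropies, we characterise the inverse temperature schedules $(\beta_t)_{t\geq0}$ under which the dynamics concentrates on the global minimisers of every $U$. For the power-like entropy of exponent $m<1$, on a graph of diameter at least three, the necessary and sufficient condition is $\int^{\infty}\beta_t^{-1/(1-m)}\,dt=+\infty$. Thus $\beta_t\sim t^\alpha$ is admissible exactly when $\alpha\leq 1-m$, whereas convergence was known for $m<0$ and $\alpha\leq -m/(2(1-m))<1/2$. The error improves from $t^{-1/8}$ to $t^{-1}$, and this exponent is optimal for schedules that do not depend on $U$. A second criterion decides whether the limit law is the equilibrium one. For a given $U$, slow enough geometric cooling gives exponential convergence. An appendix extends to all compact connected manifolds the functional inequality that Bolte, Miclo and Villeneuve proved on the circle.
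\end{abstract}

\section{Introduction}

The speed of an annealing method for minimising a function $U$ is set by how fast the temperature may be lowered. Swarm dynamics were introduced on compact manifolds by Bolte, Miclo and Villeneuve \cite{BMV} and carried over to finite sets by Le and Miclo \cite{LM}. Both papers show that certain slow polynomial schedules lead to the global minimisers. The aim of the present paper is to find, in the finite setting, all the schedules with this property and the speeds that they achieve.

We first describe the dynamics of \cite{LM}. Let $V$ be a finite set with at least two points, and let $L$ be an irreducible Markov generator on $V$, reversible for the probability measure $\ell$. Write $\cPp$ for the set of positive probability measures on $V$, and identify $\mu\in\cPp$ with its density $\rho\df\mu/\ell$. Given $U:V\to\R$, a strictly convex function $\varphi$ and an inverse temperature $\beta\geq0$, the penalised cost is
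\[
\cU_\beta(\rho)\df\beta\sum_{x\in V}U(x)\rho(x)\ell(x)+\sum_{x\in V}\varphi(\rho(x))\ell(x).
\]
The set $\cPp$ is equipped with the metric of Maas \cite{Maas} associated with
\[
\forall\, r\neq s>0,\qquad \theta(r,s)\df\frac{r-s}{\varphi'(r)-\varphi'(s)},\qquad \theta(r,r)\df\frac1{\varphi''(r)}.
\]
The gradient descent $(\mu_t)_{t\geq0}$ of $\cU_{\beta_t}$, started from $\mu_0\in\cPp$, is then given by
\begin{equation}\label{flow}
\forall\, x\in V,\qquad \dot\rho_t(x)=\sum_{y\in V}L(x,y)\,\theta(\rho_t(x),\rho_t(y))\,\big(w_t(y)-w_t(x)\big),\qquad w_t\df\beta_tU+\varphi'\circ\rho_t .
\end{equation}
It describes the time-marginal laws of several non-linear Markov processes on $V$, see \cite[Section 5.3]{LM}. Our results concern \eqref{flow}, so they apply to each of these processes. Denote by $\cM(U)$ the set of global minimisers of $U$, and by $\zeta_\infty$ the measure $\ell$ conditioned on $\cM(U)$. The latter is the limit of the minimiser of $\cU_\beta$ as $\beta\to+\infty$.

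The entropies used in \cite{BMV,LM} are the functions $\varphi=\varphi_{m,2}$ determined by
\[
\varphi(1)=\varphi'(1)=0,\qquad \varphi''(r)=\begin{cases}r^{m-2},& r\in(0,1],\\ 1,& r\in(1,+\infty).\end{cases}
\]
The main theorem of Le and Miclo \cite[Theorems 1.1 and 5.5]{LM} deals with the schedules
\begin{equation}\label{poly}
\forall\, t\geq0,\qquad \beta_t=(t_0+t)^\alpha-1,\qquad\text{where } t_0\geq1,\ \alpha>0.
\end{equation}
It states that $\mu_t[\cM(U)]\to1$ for every $U$ and every $\mu_0$, provided that
\[
m<0\qquad\text{and}\qquad\alpha\leq\kappa(m)\df\frac{-m}{2(1-m)}\in\Big(0,\frac12\Big).
\]
The best error bound in this range is $O(t^{-1/8})$, and $\mu_t\to\zeta_\infty$ when $\alpha<\kappa(m)$ \cite[Corollaries 5.8 and 5.9]{LM}. We are not aware of any later improvement.

We work under the following hypotheses, which cover $\varphi_{m,2}$ for every $m\leq1$.

\begin{as}\label{as}
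The function $\varphi$ is $C^2$ on $(0,+\infty)$, with $\varphi(1)=\varphi'(1)=0$ and $\varphi'(0_+)=-\infty$, and $\varphi''$ is positive, non-increasing and locally Lipschitz. A \emph{schedule} is a continuous non-decreasing map $\beta:\R_+\to\R_+$ that is positive on $(0,+\infty)$ and tends to $+\infty$.
\end{as}

Let $g\df(\varphi')^{-1}$. Two points $x\neq y$ are neighbours, written $x\sim y$, if $L(x,y)>0$. Let $D$ be the diameter of this graph, and define
\[
\forall\, s\geq0,\qquad \vartheta(s)\df\begin{cases}1,& D=1,\\ 1/(1+s),& D=2,\\ g'(-s),& D\geq3.\end{cases}
\]
Our main result is the following characterisation.

\begin{theorem}\label{main}
Let $(V,L)$ be given, and let $\varphi$ and $\beta$ satisfy Assumption \ref{as}.
\begin{enumerate}[label=(\roman*)]
\item We have $\lim_{t\to+\infty}\mu_t[\cM(U)]=1$ for every $U:V\to\R$ and every $\mu_0\in\cPp$ if and only if
\begin{equation}\label{C1}
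\forall\, c>0,\qquad\int_0^{+\infty}\beta_t\,\vartheta(c\beta_t)\,dt=+\infty.
\end{equation}
If \eqref{C1} fails, then for each $\mu_0\in\cPp$ there is a function $U$ such that $\sup_{t\geq0}\mu_t[\cM(U)]<1$.
\item We have $\lim_{t\to+\infty}\mu_t=\zeta_\infty$ for every $U:V\to\R$ and every $\mu_0\in\cPp$ if and only if
\begin{equation}\label{C2}
\forall\, c>0,\qquad\int_0^{+\infty}\vartheta(c\beta_t)\,dt=+\infty.
\end{equation}
\end{enumerate}
\end{theorem}

When $D\leq2$, every schedule satisfies \eqref{C1}. For $\varphi=\varphi_{m,2}$ with $m<1$, set
\[
p\df\frac1{1-m},\qquad a_t\df(1+\beta_t)^{-p}.
\]
Then $g(-s)=(1+s/p)^{-p}$ for $s\geq0$. So for $D\geq3$, conditions \eqref{C1} and \eqref{C2} become respectively
\[
\int_0^{+\infty}(1+\beta_t)^{-\frac1{1-m}}\,dt=+\infty\qquad\text{and}\qquad\int_0^{+\infty}(1+\beta_t)^{-\frac{2-m}{1-m}}\,dt=+\infty.
\]
For the schedules \eqref{poly}, the exact ranges of exponents are therefore as follows.
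\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
for all $U$ and $\mu_0$ & $D=1$ & $D=2$ & $D\geq3$\\ \hline
$\mu_t[\cM(U)]\to1$ & all $\alpha$ & all $\alpha$ & $\alpha\leq1-m$\\
$\mu_t\to\zeta_\infty$ & all $\alpha$ & $\alpha\leq1$ & $\alpha\leq(1-m)/(2-m)$
\end{tabular}
\end{center}

The second result gives the exact size of the error. It was obtained in \cite{LM} for \eqref{poly} with $m<0$ and $\alpha\leq\kappa(m)$.

\begin{theorem}\label{rate}
Let $\varphi=\varphi_{m,2}$ with $m<1$. Let $\beta$ be a $C^1$ schedule with $\int_0^{+\infty}a_t\,dt=+\infty$ and $\dot\beta_t/\beta_t\to0$. Then for every $U$ and $\mu_0$, as $t\to+\infty$,
\[
\forall\, x\notin\cM(U),\qquad\mu_t(x)\sim\ell(x)\Big((1-m)(U(x)-\min U)\,\beta_t\Big)^{-\frac1{1-m}}.
\]
In particular, the schedule \eqref{poly} with $\alpha=1-m$ gives $1-\mu_t[\cM(U)]=O(1/t)$.
\end{theorem}

For non-constant $U$, the error is always at least a positive multiple of $a_t$, see \eqref{lowera}. Hence, when $D\geq3$, a schedule that works for every $U$ never gives an error that is integrable in time, and the exponent in $O(1/t)$ is optimal.

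Much faster convergence is possible if the schedule may depend on $U$. The relevant quantity is
\[
\tau(\beta)\df\inf_{t\geq0}\ \frac1{a_t}\int_t^{+\infty}a_s\,ds\ \in[0,+\infty].
\]
Let $A\subsetneq V$ be a non-empty set on which $U$ takes a constant value $U_A$. We call $A$ a \emph{well of radius $j\in\{1,2\}$ and depth $d>0$} if $U\geq U_A+d$ at every point whose graph distance to $A$ lies between $1$ and $j$. For instance, a strict local minimiser is a well of radius $1$. Write $\|L\|\df\max_{x\in V}|L(x,x)|$.

\begin{theorem}\label{geo}
Let $\varphi=\varphi_{m,2}$ with $m<1$, and let $U$ be non-constant.
\begin{enumerate}[label=(\roman*)]
\item There is $\tau_+\in(0,+\infty)$, depending only on $(m,L,U)$, such that every schedule with $\beta_0=0$ and $\tau(\beta)\geq\tau_+$ gives $\mu_t[\cM(U)]\to1$ for every $\mu_0$. If $\beta_t=e^{\lambda t}-1$ with $0<\lambda\leq(1-m)/\tau_+$, then $1-\mu_t[\cM(U)]$ stays between two positive multiples of $e^{-\lambda t/(1-m)}$.
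\item If $U$ has a well of radius $2$ outside $\cM(U)$, then for each $\mu_0$ there is $\tau_->0$ such that every schedule with $\tau(\beta)<\tau_-$ gives $\limsup_{t\to+\infty}\mu_t[\cM(U)]<1$.
\item If $U$ has a well $A$ of radius $1$ outside $\cM(U)$, then $1-\mu_t[\cM(U)]\geq\mu_0[A]\,e^{-\|L\|t}$ for every schedule and every $t\geq0$.
\end{enumerate}
\end{theorem}

The model for Theorem \ref{main} is the criterion of Hajek \cite{Hajek} for classical simulated annealing. There, convergence is equivalent to the divergence of $\sum_k e^{-d^*\beta_k}$, where $d^*$ is the largest depth of a non-global local minimum; see also Holley and Stroock \cite{HS}. When $d^*>0$, that criterion excludes polynomial and geometric schedules, in contrast with Theorem \ref{geo}. On $\R^d$, Aubert \cite{Aubert} allows arbitrary schedules by adding a control field to the swarm dynamics, whereas we leave \eqref{flow} unchanged.

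The proof in \cite{LM} applies Gronwall's inequality to $\cU_{\beta_t}(\rho_t)-\min\cU_{\beta_t}$, whose derivative contains an error term proportional to $\dot\beta_t$. We use truncated functionals that decrease when $\beta$ increases, so that no such term appears, together with a minimum principle for $w_t$. Both tools have classical origins. Truncation at a level goes back to Stampacchia \cite{Stam}, and at fixed temperature, comparison with stationary states is standard for non-linear diffusions, see e.g.\ Iacobelli, Patacchini and Santambrogio \cite{IPS}.

The plan is as follows. Section \ref{S2} sets the notation and proves the minimum principle. Sections \ref{S3} and \ref{S4} establish the sufficiency and the necessity in Theorem \ref{main}. Theorems \ref{rate} and \ref{geo} are proved in Section \ref{S5}, and Section \ref{S6} lists what remains open. In the appendix, a truncation removes the restriction to the circle from the results of \cite{BMV}.

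\section{Presentation of the problem}\label{S2}

\subsection{Notation and fluxes}

By Assumption \ref{as}, the function $g$ is defined on the interval $(-\infty,\varphi'(+\infty))$, which contains $0$. It is positive, increasing, convex and $C^1$, with $g(0)=1$, and both $g$ and $g'$ tend to $0$ at $-\infty$. The formula
\[
\frac1{\theta(r,s)}=\int_0^1\varphi''(ur+(1-u)s)\,du
\]
shows that $\theta$ is positive, symmetric, locally Lipschitz and \emph{non-decreasing in each variable}. Moreover,
\begin{equation}\label{thetag}
\theta(g(k),g(k'))=\frac{g(k)-g(k')}{k-k'}\quad\text{for }k\neq k',\qquad\theta(g(k),g(k))=g'(k).
\end{equation}

If $U$ is constant, \eqref{flow} is the linear equation $\dot\rho_t=L[\rho_t]$, and $\mu_t\to\ell=\zeta_\infty$. From now on $U$ is non-constant. Adding a constant to $U$ does not change \eqref{flow}, so we assume that $\min U=0$. We write $\cM\df\cM(U)$ and
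\begin{gather*}
H\df\max_VU,\qquad\delta\df\min_{V\setminus\cM}U,\qquad\gamma\df\frac1D\min_{x\sim y}\ell(x)L(x,y),\\
K\df\varphi'\big(1/\min_V\ell\big)>0,\qquad k_0\df\varphi'\big(\min_V\rho_0\big)\leq0.
\end{gather*}
Note that $K$ and $k_0$ do not depend on $U$, and that $\varphi'\circ\rho\leq K$ for every positive probability density $\rho$.

Set $\theta_t(x,y)\df\theta(\rho_t(x),\rho_t(y))$, and define the flux from $x$ to $y$ by
\begin{equation}\label{flux}
F_t(x,y)\df\theta_t(x,y)\big(w_t(x)-w_t(y)\big)=\rho_t(x)-\rho_t(y)+\beta_t\theta_t(x,y)\big(U(x)-U(y)\big).
\end{equation}
Since $F_t$ is antisymmetric and $\ell$ is reversible, \eqref{flow} gives, for $f\in\R^V$ and $S\subset V$,
\begin{align}
\sum_{x\in V}f(x)\dot\mu_t(x)&=-\frac12\sum_{x,y\in V}\ell(x)L(x,y)F_t(x,y)\big(f(x)-f(y)\big),\label{ibp}\\
\dot\mu_t[S]&=-\sum_{x\in S,\,y\notin S}\ell(x)L(x,y)F_t(x,y).\label{cut}
\end{align}

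\subsection{Existence, uniqueness and a minimum principle}

The right-hand side of \eqref{flow} is continuous in time and locally Lipschitz in $\rho\in(0,+\infty)^V$. So there is a unique maximal solution, which is $C^1$ on some interval $[0,T)$. It preserves the total mass by \eqref{cut}.

For a functional $\Phi:\R_+\times(0,+\infty)^V\to\R$, we write $\Phi_t\df\Phi(\beta_t,\rho_t)$. Its derivative at frozen temperature is
\[
\partial\Phi_t\df\limsup_{\varepsilon\to0_+}\frac{\Phi(\beta_t,\rho_{t+\varepsilon})-\Phi(\beta_t,\rho_t)}{\varepsilon}.
\]

\begin{lemma}\label{freeze}
Assume that $\Phi$ is continuous, and non-increasing in its first variable. Let $0\leq s\leq t<T$, and let $q$ be a continuous function on $[s,t]$ such that $\partial\Phi_u\leq q(u)$ for all $u\in(s,t)$. Then $\Phi_t\leq\Phi_s+\int_s^tq(u)\,du$.
\end{lemma}

\begin{proof}
As $\beta$ is non-decreasing, $\Phi_{u+\varepsilon}\leq\Phi(\beta_u,\rho_{u+\varepsilon})$. So the continuous function $u\mapsto\Phi_u-\int_s^uq$ has a non-positive upper right Dini derivative at every point of $(s,t)$. Such a function is non-increasing.
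\end{proof}

\begin{proposition}[Minimum principle]\label{minp}
We have $T=+\infty$ and
\begin{equation}\label{lower}
\forall\, t\geq0,\ \forall\, x\in V,\qquad w_t(x)\geq k_0,\qquad\text{that is,}\qquad\rho_t(x)\geq g(k_0-\beta_tU(x)).
\end{equation}
In particular, $\rho_t\geq g(k_0)$ on $\cM$.
\end{proposition}

\begin{proof}
The functional $\Phi(b,\rho)\df-\min_V(bU+\varphi'\circ\rho)$ is non-increasing in $b$, because $U\geq0$. Its derivative $\partial\Phi_t$ is the maximum of $-\varphi''(\rho_t(x))\dot\rho_t(x)$ over the minimisers $x$ of $w_t$. At such a point, \eqref{flow} gives $\dot\rho_t(x)\geq0$, so $\partial\Phi_t\leq0$. Lemma \ref{freeze} yields $\min w_t\geq\min w_0\geq k_0$ on $[0,T)$. If $T$ were finite, $\rho_t$ would stay in the compact set $[g(k_0-\beta_TH),g(K)]^V\subset(0,+\infty)^V$, contradicting maximality.
\end{proof}

\section{Convergence under slow cooling}\label{S3}

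\subsection{A functional inequality}

For $f\in\R^V$, consider the energy
\[
\cE_t(f)\df\frac12\sum_{x,y\in V}\ell(x)L(x,y)\theta_t(x,y)\big(f(x)-f(y)\big)^2.
\]
The function $\vartheta$ enters through the next lemma, as the conductance between two points that both carry a fixed amount of mass.

\begin{lemma}\label{cond}
For every $\varepsilon>0$ there is $c_\varepsilon>0$ with the following property. If $\beta_t\geq-k_0$, and if $x,y\in V$ satisfy $\rho_t(x),\rho_t(y)\geq\varepsilon$, then
\[
\forall\, f\in\R^V,\qquad\cE_t(f)\geq c_\varepsilon\,\vartheta\big((H+1)\beta_t\big)\,\big(f(x)-f(y)\big)^2.
\]
\end{lemma}

\begin{proof}
We may assume $x\neq y$. Take a shortest path from $x$ to $y$, and let $\theta_*$ be the least value of $\theta_t$ on its edges. The path has at most $D$ edges, so the Cauchy--Schwarz inequality gives $\cE_t(f)\geq\gamma\theta_*(f(x)-f(y))^2$.

If $D=1$, then $\theta_*\geq\theta(\varepsilon,\varepsilon)$.

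If $D=2$, each edge of the path has $x$ or $y$ as an endpoint, so $\theta_*\geq\theta(\varepsilon,g(k_0-\beta_tH))$ by \eqref{lower}. The function $b\mapsto(1+b)\,\theta(\varepsilon,g(k_0-bH))$ is continuous and positive on $\R_+$, and it tends to $\varepsilon/H$ by \eqref{thetag}. It is therefore bounded below by a positive constant.

If $D\geq3$, then \eqref{lower} and \eqref{thetag} give $\theta_*\geq g'(k_0-\beta_tH)\geq g'(-(H+1)\beta_t)$.
\end{proof}

\subsection{Concentration on the global minimisers}\label{SN}

Fix $h\in(0,\delta/2)$. We measure the mass outside $\cM$ with the truncated functional
\[
N(b,\rho)\df\sum_{x\notin\cM}\frac{\ell(x)}h\int_h^{2h}\max\Big\{\rho(x),\,g\big(-b(U(x)-v)\big)\Big\}\,dv.
\]
It is continuous, and it is non-increasing in $b$ since $U(x)>2h$ for $x\notin\cM$. Furthermore,
\begin{equation}\label{sandwich}
\mu_t[V\setminus\cM]\leq N_t\leq\mu_t[V\setminus\cM]+R(\beta_t),\qquad\text{where}\quad R(b)\df\sum_{x\notin\cM}\ell(x)\,g\big(-b(U(x)-2h)\big).
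\end{equation}
We have $R\leq1$, and $R(b)\to0$ as $b\to+\infty$.

Consider a time $t$ with $\beta_th\geq K$. Writing $|\cdot|$ for Lebesgue measure, define
\begin{equation}\label{ft}
\forall\, x\in V,\qquad f_t(x)\df\frac1h\,\big|\{v\in[h,2h]:\ \beta_tv<w_t(x)\}\big|\ \in[0,1].
\end{equation}
The inequality $\rho_t(x)>g(-\beta_t(U(x)-v))$ is equivalent to $\beta_tv<w_t(x)$, and equality holds for at most one $v$. So for $x\notin\cM$, the derivative of $N(\beta_t,\cdot)$ with respect to $\rho(x)$ at $\rho_t$ is $\ell(x)f_t(x)$. This also holds for $x\in\cM$, because then $w_t(x)\leq K\leq\beta_th$ and $f_t(x)=0$. By \eqref{ibp},
\begin{equation}\label{dN}
\partial N_t=-\frac12\sum_{x,y\in V}\ell(x)L(x,y)F_t(x,y)\big(f_t(x)-f_t(y)\big)\leq-h\beta_t\,\cE_t(f_t).
\end{equation}
The inequality holds because $f_t$ is a non-decreasing function of $w_t$ with Lipschitz constant $1/(h\beta_t)$.

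\begin{proposition}\label{suff1}
Under \eqref{C1}, we have $\lim_{t\to+\infty}\mu_t[\cM]=1$.
\end{proposition}

\begin{proof}
By \eqref{dN} and Lemma \ref{freeze}, $N_t$ is eventually non-increasing. Suppose that its limit is positive. By \eqref{sandwich}, there is $\varepsilon\in(0,g(k_0)]$ such that $\mu_t[V\setminus\cM]\geq\varepsilon$ for all large $t$. For each such $t$, some $x\notin\cM$ satisfies $\rho_t(x)\geq\varepsilon$. If $t$ is large enough, then
\[
w_t(x)\geq\beta_t\delta+\varphi'(\varepsilon)\geq2h\beta_t,
\]
so $f_t(x)=1$. Any $y\in\cM$ satisfies $f_t(y)=0$, and $\rho_t(y)\geq\varepsilon$ by Proposition \ref{minp}. Lemma \ref{cond} and \eqref{dN} give
\[
\partial N_t\leq-hc_\varepsilon\,\beta_t\,\vartheta\big((H+1)\beta_t\big)
\]
for all large $t$. By Lemma \ref{freeze} and \eqref{C1}, $N_t\to-\infty$, which is impossible. Hence $N_t\to0$, and \eqref{sandwich} concludes the proof.
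\end{proof}

\subsection{The limit law}

\begin{proposition}\label{suff2}
Under \eqref{C2}, we have $\lim_{t\to+\infty}\mu_t=\zeta_\infty$.
\end{proposition}

\begin{proof}
Let $k_*\df\varphi'(1/\ell[\cM])$, so that $k_*>0\geq k_0$. Consider
\[
\Psi(b,\rho)\df\sum_{x\in V}\ell(x)\int_{k_0}^{k_*}\big(g(k-bU(x))-\rho(x)\big)_+\,dk,
\]
which is continuous and non-increasing in $b$. At $(\beta_t,\rho_t)$, the integrand is positive exactly when $k>w_t(x)$. Since $w_t\geq k_0$, the derivative of $\Psi(\beta_t,\cdot)$ with respect to $\rho(x)$ at $\rho_t$ is $-\ell(x)\psi_t(x)$, where $\psi_t\df(k_*-w_t)_+$. As $\psi_t$ is a non-increasing and $1$-Lipschitz function of $w_t$, \eqref{ibp} gives
\begin{equation}\label{dPsi}
\partial\Psi_t\leq-\cE_t(\psi_t).
\end{equation}
So $\Psi_t$ is non-increasing. Suppose that its limit is $2\varepsilon>0$.

Bound the integrand by $g(k_*-\beta_tU(x))$ and use $\ell[\cM]\,g(k_*)=1$. This gives
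\[
\Psi_t\leq\sum_{x\in V}\ell(x)\,g(k_*-\beta_tU(x))\,\psi_t(x)\leq\max_{\cM}\psi_t+(k_*-k_0)\,g(k_*-\beta_t\delta),
\]
so $\liminf_t\max_\cM\psi_t\geq2\varepsilon$. On the other hand, \eqref{C2} implies \eqref{C1}, so Proposition \ref{suff1} gives
\[
\max_\cM\rho_t\geq\frac{\mu_t[\cM]}{\ell[\cM]}\longrightarrow g(k_*).
\]
Since $w_t=\varphi'\circ\rho_t$ on $\cM$, it follows that $\min_\cM\psi_t\to0$.

Thus for all large $t$ there are $x,y\in\cM$ with $\psi_t(x)-\psi_t(y)\geq\varepsilon$. Both points have density at least $g(k_0)$. By Lemma \ref{cond} and \eqref{dPsi},
\[
\partial\Psi_t\leq-c_{g(k_0)}\,\varepsilon^2\,\vartheta\big((H+1)\beta_t\big)
\]
for all large $t$. With Lemma \ref{freeze} and \eqref{C2}, this contradicts $\Psi_t\geq0$. Hence $\Psi_t\to0$.

Finally, let $x\in\cM$ and $k\in[k_0,k_*)$. Whenever $\rho_t(x)\leq g(k)$, we have $\Psi_t\geq\ell(x)\int_k^{k_*}(g(k')-g(k))\,dk'$, which is a positive constant. So $\liminf_t\rho_t(x)\geq g(k_*)$, that is, $\liminf_t\mu_t(x)\geq\zeta_\infty(x)$. Since $\mu_t$ and $\zeta_\infty$ are probability measures and $\zeta_\infty[\cM]=1$, the result follows.
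\end{proof}

\section{Trapping under fast cooling}\label{S4}

The necessity of \eqref{C1} and \eqref{C2} comes from a bound on the mass that can leave a well. For $b>0$, set
\[
\omega_1(b)\df\frac{g(K)}b,\qquad\omega_2(b)\df g'(K-b).
\]

\begin{proposition}\label{trap}
Let $A$ be a well of radius $j\in\{1,2\}$ and depth $d$. Then
\begin{align}
\forall\, t\geq s\geq0,\qquad\mu_t[A]&\geq e^{-\|L\|(t-s)}\mu_s[A],\label{short}\\
\forall\, t\geq s>0,\qquad\mu_t[A]&\geq\mu_s[A]-g(K-\beta_sd)-\|L\|\int_s^t(\beta_uU_A+K-k_0)\,\omega_j(\beta_ud)\,du.\label{long}
\end{align}
\end{proposition}

\begin{proof}
If $x\in A$, $y\notin A$ and $x\sim y$, then $U(y)>U(x)$, so $F_t(x,y)\leq\rho_t(x)$ by \eqref{flux}. Thus \eqref{cut} gives $\dot\mu_t[A]\geq-\|L\|\mu_t[A]$, which is \eqref{short}.

Let $B$ be the set of points at distance $1$ from $A$. The functional
\[
\Phi(b,\rho)\df-\sum_{x\in A}\ell(x)\rho(x)+\sum_{x\in B}\ell(x)\Big(g\big(K-b(U(x)-U_A)\big)-\rho(x)\Big)_+
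\]
is continuous and non-increasing in $b$, and it satisfies
\begin{equation}\label{Phib}
\forall\, u\geq0,\qquad-\mu_u[A]\leq\Phi_u\leq-\mu_u[A]+g(K-\beta_ud).
\end{equation}
Fix $u>0$ and put $k\df\beta_uU_A+K$. For $x\in B$, the quantity inside the positive part has the sign of $k-w_u(x)$. Define
\[
S\df A\cup\big\{x\in B:\ w_u(x)<k\big\}\cup\big\{x\in B:\ w_u(x)=k\text{ and }\dot\rho_u(x)<0\big\}.
\]
Then $w_u\leq k$ on $S$, $w_u\geq k$ on $B\setminus S$, and by \eqref{cut},
\[
\partial\Phi_u=-\dot\mu_u[S]=\sum_{x\in S,\,y\notin S}\ell(x)L(x,y)F_u(x,y).
\]

Consider neighbours $x\in S$ and $y\notin S$ with $F_u(x,y)>0$, so that $w_u(y)<w_u(x)\leq k$. We cannot have $x\in A$, since $y$ would then belong to $B\setminus S$. So $x\in B$, and
\[
\varphi'(\rho_u(x))\leq k-\beta_uU(x)\leq K-\beta_ud.
\]
If $j=1$, we use $\varphi'(\rho_u(y))\leq K$ and \eqref{thetag} to get $\theta_u(x,y)\leq\omega_1(\beta_ud)$. If $j=2$, then $U(y)\geq U_A+d$, because $y$ is at distance $1$ or $2$ from $A$. Hence $\varphi'(\rho_u(y))\leq K-\beta_ud$ as well, and $\theta_u(x,y)\leq\omega_2(\beta_ud)$. In both cases $w_u(x)-w_u(y)\leq k-k_0$ by \eqref{lower}. Summing over $x$ and $y$, we obtain
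\[
\partial\Phi_u\leq\|L\|\,(\beta_uU_A+K-k_0)\,\omega_j(\beta_ud).
\]
Now \eqref{long} follows from Lemma \ref{freeze} and \eqref{Phib}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency is given by Propositions \ref{suff1} and \ref{suff2}. We prove the two converses together. For (i), assume that \eqref{C1} fails for some $c>0$, which forces $D\geq3$, and put $\sigma\df1$. For (ii), assume that \eqref{C2} fails for some $c>0$, which forces $D\geq2$, and put $\sigma\df0$.

Choose points $x_0,x_1$ at distance $D$. For $d>0$, define
\[
U(x_0)\df0,\qquad U(x_1)\df\sigma,\qquad U(x)\df\sigma+d\quad\text{for }x\notin\{x_0,x_1\}.
\]
Then $\{x_1\}$ is a well of depth $d$ and radius $j\df\min(D-1,2)$. We claim that for every $\mu_0\in\cPp$ and every $\varepsilon>0$, if $d$ is large enough, then
\begin{equation}\label{claim}
\forall\, t\geq0,\qquad\mu_t(x_1)\geq\mu_0(x_1)-\varepsilon.
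\end{equation}
Fix $s>0$ with $\|L\|s\leq\varepsilon/2$. By \eqref{short}, $\mu_t(x_1)\geq\mu_0(x_1)-\varepsilon/2$ on $[0,s]$, whatever the value of $d$. By \eqref{long}, it is enough to check that
\[
\lim_{d\to+\infty}\Big(g(K-\beta_sd)+\|L\|\int_s^{+\infty}(\sigma\beta_u+K-k_0)\,\omega_j(\beta_ud)\,du\Big)=0.
\]
Recall that $K$ and $k_0$ do not depend on $d$, and that $\beta_u\geq\beta_s>0$ for $u\geq s$. The first term tends to $0$.

If $D=2$, then $\sigma=0$, and the integral is a constant multiple of $d^{-1}\int_s^{+\infty}du/\beta_u$. The last integral is finite because \eqref{C2} fails.

If $D\geq3$ and $d\geq c+K/\beta_s$, the integrand is at most $(\sigma\beta_u+K-k_0)\,g'(-c\beta_u)$. This function is integrable on $[s,+\infty)$ by the choice of $c$ and $\sigma$. The integrand tends to $0$ pointwise, so dominated convergence applies. This proves \eqref{claim}.

In case (i), $x_1\notin\cM$. Taking $\varepsilon=\mu_0(x_1)/2$ gives $\sup_t\mu_t[\cM]<1$, for any given $\mu_0$. In case (ii), $\cM=\{x_0,x_1\}$, and $\zeta_\infty(x_1)=\ell(x_1)/(\ell(x_0)+\ell(x_1))<1$ does not depend on $d$. Choosing $\mu_0$ and $\varepsilon$ with $\mu_0(x_1)-\varepsilon>\zeta_\infty(x_1)$ prevents convergence to $\zeta_\infty$.
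\end{proof}

\section{The power-like situation}\label{S5}

In this section $\varphi=\varphi_{m,2}$ with $m<1$, so that
\begin{equation}\label{gp}
\forall\, s\geq0,\qquad g(-s)=(1+s/p)^{-p},\qquad g'(-s)=(1+s/p)^{-p-1}.
\end{equation}
By \eqref{lower}, there is $c_0>0$, depending on $(m,H,k_0)$ but not on the schedule, such that
\begin{equation}\label{lowera}
\forall\, t\geq0,\ \forall\, x\in V,\qquad\rho_t(x)\geq c_0\,a_t.
\end{equation}

\subsection{An estimate uniform in the initial law}

Let $h$, $N$ and $R$ be as in Section \ref{SN}, and set
\[
\forall\, b\geq0,\qquad J(b)\df\gamma h\,b\,g'(-bH).
\]

\begin{lemma}\label{quant}
Let $t_1$ satisfy $\beta_{t_1}h\geq K$, and let $t\geq t_1$. Then either
\begin{equation}\label{alt1}
N_t\leq2-\int_{t_1}^tJ(\beta_u)\,du,
\end{equation}
or there is $s\in[t_1,t]$ such that
\begin{equation}\label{alt2}
N_t\leq R(\beta_s)-\int_s^tJ(\beta_u)\,du.
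\end{equation}
\end{lemma}

\begin{proof}
We first show that $\partial N_u\leq-J(\beta_u)$ whenever $u\geq t_1$ and $N_u>R(\beta_u)$. We have $\rho_u\geq g(w_u-\beta_uH)$ on $V$. If $w_u(x)\geq w_u(y)$, the monotonicity of $\theta$ and \eqref{thetag} give
\[
F_u(x,y)\geq g(w_u(x)-\beta_uH)-g(w_u(y)-\beta_uH)=\int_{w_u(y)}^{w_u(x)}g'(k-\beta_uH)\,dk.
\]
Keep only the values $k\in[h\beta_u,2h\beta_u]$ in this integral. By \eqref{ft}, this leaves
\[
F_u(x,y)\geq h\beta_u\,g'(-\beta_uH)\,\big(f_u(x)-f_u(y)\big).
\]
Insert this bound in the equality in \eqref{dN}, and apply the Cauchy--Schwarz inequality along a shortest path from a maximiser of $f_u$ to a minimiser. We get
\[
\partial N_u\leq-J(\beta_u)\,(\max f_u-\min f_u)^2.
\]
If $N_u>R(\beta_u)$, some $x\notin\cM$ has $\rho_u(x)>g(-\beta_u(U(x)-2h))$, and so $f_u(x)=1$. Since $f_u=0$ on $\cM$, we obtain $\partial N_u\leq-J(\beta_u)$.

If $N_u>R(\beta_u)$ on the whole of $[t_1,t]$, then Lemma \ref{freeze} gives \eqref{alt1}, because $N_{t_1}\leq2$ by \eqref{sandwich}. Otherwise, let $s$ be the last time in $[t_1,t]$ at which $N_s\leq R(\beta_s)$. Lemma \ref{freeze} on $[s,t]$ gives \eqref{alt2}.
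\end{proof}

\subsection{The exact speed of convergence}

\begin{proof}[Proof of Theorem \ref{rate}]
Fix $h\in(0,\delta/2)$. By \eqref{gp}, as $b\to+\infty$, the quantity $b^pJ(b)$ has a positive limit and $|R'(b)|=O(b^{-p-1})$. Since $\dot\beta_t/\beta_t\to0$, we can choose $t_1$ such that $\beta_{t_1}h\geq K$ and
\[
\forall\, u\geq t_1,\qquad-\frac d{du}R(\beta_u)\leq J(\beta_u).
\]
Then \eqref{alt2} implies $N_t\leq R(\beta_t)$. As $\int^{+\infty}J(\beta_u)\,du=+\infty$, the alternative \eqref{alt1} is impossible for large $t$. So $\mu_t[V\setminus\cM]\leq R(\beta_t)$ for all large $t$. Multiply by $\beta_t^p$, let $t\to+\infty$, and then let $h\to0$. This yields
\[
\limsup_{t\to+\infty}\sum_{x\notin\cM}\beta_t^p\mu_t(x)\leq\sum_{x\notin\cM}\ell(x)\,(U(x)/p)^{-p}.
\]
On the other hand, \eqref{lower} gives $\liminf_t\beta_t^p\mu_t(x)\geq\ell(x)(U(x)/p)^{-p}$ for each $x\notin\cM$. Together, these bounds force each term to converge to its lower bound, which is the announced equivalent.
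\end{proof}

\subsection{Geometric cooling}

\begin{proof}[Proof of Theorem \ref{geo}]
(i) Take $h\df\delta/4$ and $b_1\df K/h$. By \eqref{gp}, there are $c_1,C_1>0$, depending only on $(m,L,\delta,H)$, such that $C_1\geq2(1+b_1)^p$ and
\[
\forall\, b\geq b_1,\qquad J(b)\geq c_1(1+b)^{-p},\qquad R(b)\leq g(-b\delta/2)\leq C_1(1+b)^{-p}.
\]
Set $\tau_+\df C_1/c_1$. If $\int_0^{+\infty}a_t\,dt=+\infty$, then \eqref{C1} holds and Theorem \ref{main} applies. So assume that this integral is finite.

Since $\beta_0=0$, there is $t_1$ with $\beta_{t_1}=b_1$, and then $2\leq C_1a_{t_1}$. For $t\geq t_1$, both alternatives of Lemma \ref{quant} provide some $s\in[t_1,t]$ with
\[
N_t\leq C_1a_s-c_1\int_s^ta_u\,du.
\]
The hypothesis $\tau(\beta)\geq\tau_+$ gives $C_1a_s\leq c_1\int_s^{+\infty}a_u\,du$. Hence
\[
\forall\, t\geq t_1,\qquad\mu_t[V\setminus\cM]\leq c_1\int_t^{+\infty}a_u\,du,
\]
and the right-hand side tends to $0$. For $\beta_t=e^{\lambda t}-1$, we have $a_t=e^{-p\lambda t}$ and $\tau(\beta)=1/(p\lambda)$. The last display gives the exponential upper bound, and \eqref{lowera} gives the lower bound.

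(ii) Let $A$ be the well, let $d$ be its depth, and put $b_2\df2K/d$. For $b\geq b_2$ we have $K-bd\leq-bd/2$. So by \eqref{long} and \eqref{gp}, there is $C_2>0$, independent of the schedule, such that for every $s>0$ with $\beta_s\geq b_2$,
\begin{equation}\label{longp}
\inf_{t\geq s}\mu_t[A]\geq\mu_s[A]-C_2\Big(a_s+\int_s^{+\infty}a_u\,du\Big).
\end{equation}
Let $c_2\df c_0\,e^{-\|L\|}\ell[A]$ and $\tau_-\df\min\{(1+b_2)^{-p},\,c_2/(4C_2)\}$. If $\tau(\beta)<\tau_-$, there is $r\geq0$ with $\int_r^{+\infty}a_u\,du<\tau_-a_r$. Since $a$ is non-increasing and at most $1$,
\[
a_{r+1}\leq\int_r^{r+1}a_u\,du<\tau_-a_r\leq\tau_-,
\]
and so $\beta_{r+1}\geq b_2$. By \eqref{lowera} and \eqref{short}, $\mu_{r+1}[A]\geq c_2a_r$. Applying \eqref{longp} with $s=r+1$, we get
\[
\inf_{t\geq r+1}\mu_t[A]\geq(c_2-2C_2\tau_-)\,a_r\geq\frac{c_2a_r}2>0.
\]

(iii) This is \eqref{short} with $s=0$.
\end{proof}

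\begin{rem}
For the schedules \eqref{poly}, the threshold $\alpha=1-m$ is seen on every $U$ that has a well $A$ of radius $2$ outside $\cM$, and not only on the functions built in Section \ref{S4}. Indeed, if $\alpha>1-m$, then $a_1+\int_1^{+\infty}a_u\,du\to0$ as $t_0\to+\infty$, while $\mu_1[A]\geq e^{-\|L\|}\mu_0[A]$. By \eqref{longp}, for each $\mu_0$, concentration on $\cM$ fails once $t_0$ is large enough.
\end{rem}

\section{Conclusion}\label{S6}

The schedules under which \eqref{flow} minimises every function on $V$ are exactly those satisfying \eqref{C1}. The schedules under which it also reaches $\zeta_\infty$ are exactly those satisfying \eqref{C2}. The generator enters these conditions only through whether its graph has diameter one, two or more. For power-like entropies, an error of order $1/t$ is available without any knowledge of $U$, and an exponentially small error is available when the cooling rate is adapted to $U$.

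Two questions are not settled here. For a fixed $U$, Theorem \ref{geo} locates the admissible schedules only up to the gap between $\tau_-$ and $\tau_+$, and part (ii) requires a well of radius $2$. Also, like the theorem of \cite{LM}, our results concern the mean-field equation. They do not say how many particles are needed to follow it under these faster schedules.

\appendix

\section{On compact manifolds}

Let $X$ be a compact connected Riemannian manifold without boundary, with normalised volume $\ell$ and spectral gap $\lambda_1>0$. Let $U\in C^2(X)$, and let $\varphi=\varphi_{m,2}$ with $m\in(0,1)$. Define $\cU_\beta$ as before, with integrals in place of sums. Let $\eta_\beta\df g(c(\beta)-\beta U)$, where the constant $c(\beta)$ makes $\eta_\beta$ a probability density. Put $\Gamma(r,s)\df\varphi(r)-\varphi(s)-\varphi'(s)(r-s)\geq0$ and
\[
\cI(\beta,\rho)\df\int_X\Gamma(\rho,\eta_\beta)\,d\ell=\cU_\beta(\rho)-\cU_\beta(\eta_\beta),\qquad
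\cG(\beta,\rho)\df\int_X|\nabla\varphi'(\rho)-\nabla\varphi'(\eta_\beta)|^2\rho\,d\ell.
\]
When $X$ is a circle and $m\in(0,1/2)$, Bolte, Miclo and Villeneuve \cite{BMV} bound $\cG$ from below by a multiple of $\min(\cI^{3/2},\cI^{(1-2m)/(2-2m)})$, with a constant of order $\beta^{-3(2-m)/(1-2m)}$. They conjecture that such an inequality holds in a much wider setting, and the extension to higher dimensions is listed as open in \cite{Aubert}. A truncation gives a linear inequality in every dimension, with a constant of order $\beta^{-1/(1-m)}$.

\begin{theorem}\label{manifold}
Let $\beta\geq0$ and $b\df\beta(\max U-\min U)$. For every positive probability density $\rho$ with $\varphi'(\rho)\in W^{1,1}(X)$,
\[
\cG(\beta,\rho)\geq\frac{m^2\lambda_1}2\,g(-1-2b)\,\cI(\beta,\rho).
\]
\end{theorem}

\begin{proof}
Write $\eta\df\eta_\beta$, and assume that $\cG<+\infty$. The continuous function $\eta$ has mean $1$, so $\varphi'(\eta)$ vanishes somewhere. As its oscillation is $b$, we have $|\varphi'(\eta)|\leq b$. Set
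\[
v\df\varphi'(\rho)-\varphi'(\eta),\qquad f\df\max(v,-1-b).
\]
On $\{v>-1-b\}$ we have $\rho\geq g(-1-2b)$, and $\nabla f=0$ almost everywhere outside this set. So $f\in H^1(X)$, and the Poincar\'e inequality gives
\begin{equation}\label{poinc}
\cG\geq g(-1-2b)\int_X|\nabla f|^2\,d\ell\geq\lambda_1\,g(-1-2b)\,\mathrm{Var}_\ell(f).
\end{equation}
Also $\rho\leq1+b+|f|$ is square-integrable, so $\cI$ is finite.

We claim that $m\,\Gamma(\rho,\eta)\leq f\,(\rho-\eta)$ pointwise. Where $f=v$, this follows from $v\,(\rho-\eta)=\Gamma(\rho,\eta)+\Gamma(\eta,\rho)$. Elsewhere $f=-1-b$ and $\rho<\eta$, and the convexity of $\Gamma(\cdot,\eta)$ gives
\[
\Gamma(\rho,\eta)\leq(\eta-\rho)\,\frac{\Gamma(0,\eta)}\eta,\qquad\text{where}\quad\Gamma(0,\eta)=\int_0^\eta r\varphi''(r)\,dr.
\]
If $\eta\leq1$, then $\Gamma(0,\eta)/\eta=\eta^{m-1}/m\leq(1+b)/m$, because $\varphi'(\eta)\geq-b$. If $\eta>1$, then
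\[
\frac{\Gamma(0,\eta)}\eta=\frac1{m\eta}+\frac{\eta^2-1}{2\eta}\leq\frac1m+\eta-1\leq\frac{1+b}m,
\]
because $\eta-1=\varphi'(\eta)\leq b$. This proves the claim.

Since $\varphi''\geq1$, we have $\int_X(\rho-\eta)^2\,d\ell\leq2\cI$. As $\rho-\eta$ has mean zero, the Cauchy--Schwarz inequality yields
\[
m\,\cI\leq\int_Xf\,(\rho-\eta)\,d\ell\leq\sqrt{2\,\cI\,\mathrm{Var}_\ell(f)}.
\]
So $\mathrm{Var}_\ell(f)\geq m^2\cI/2$, and \eqref{poinc} concludes the proof.
\end{proof}

As in \cite{BMV}, the existence of the solution is a hypothesis in the next statement. We do not claim that its condition on $\beta$ is necessary on a manifold.

\begin{cor}
Let $\beta$ be a $C^1$ schedule with $\int_0^{+\infty}a_t\,dt=+\infty$. Let $(\rho_t)_{t>0}$ be positive probability densities, of class $C^1$ in time and space, that solve $\partial_t\rho_t=\mathrm{div}\big(\rho_t\nabla(\beta_tU+\varphi'(\rho_t))\big)$ in the weak sense. Then $\int_XU\rho_t\,d\ell\to\min U$.
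\end{cor}

\begin{proof}
We use the normalised free energy $E_t\df\cU_{\beta_t}(\rho_t)/\beta_t$, as is done for the Boltzmann entropy in \cite{Chizat}. Let $e_t\df\cU_{\beta_t}(\eta_{\beta_t})/\beta_t$. Comparing the minimiser $\eta_{\beta_t}$ with fixed bounded densities concentrated near a minimiser of $U$ shows that $\limsup_te_t\leq\min U$. Since $\varphi\geq0$ and $\dot\beta_t\geq0$, Theorem \ref{manifold} gives a constant $c>0$ such that
\[
\forall\, t>0,\qquad\dot E_t=-\frac{\cG(\beta_t,\rho_t)}{\beta_t}-\frac{\dot\beta_t}{\beta_t^2}\int_X\varphi(\rho_t)\,d\ell\leq-c\,a_t\,(E_t-e_t)\leq0.
\]
If the limit of $E_t$ exceeded $\min U$, the divergence of $\int a_t\,dt$ would force $E_t\to-\infty$, a contradiction. We conclude with $\min U\leq\int_XU\rho_t\,d\ell\leq E_t$.
\end{proof}

\end{document}
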